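# Direct Characterization of Quantum Dynamics: Optimal Use of Configurations and Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Direct Characterization of Quantum Dynamics (DCQD), introduced by Mohseni and Lidar, determines a process on a $d$-dimensional system from $d^2$ experimental configurations. We show that new probe states make it optimal in the number of uses of the process as well. The probes are superpositions of two Bell states, and the measurement is a fixed Bell measurement. In every dimension, each element of the process matrix is a combination of at most four outcome probabilities. After $N$ uses, the resulting estimate has expected diamond-norm error at most $6d^3/\sqrt N$. One scheme therefore attains both the minimum number of configurations and the optimal rate for schemes without quantum memory. For $n$ qubits it needs $O(64^n/\varepsilon^2)$ uses, with one non-Clifford gate per probe. We prove that the original scheme needs $\Omega(76^n/n^2\varepsilon^2)$ uses at small error $\varepsilon$. For a process of Kraus rank $r$, we further reduce the number of configurations from $d^2$ to $O(r\log^2 d)$, and at least $r$ are necessary.

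## I. Introduction

Predicting or controlling a quantum device requires a description of its dynamics. Quantum process tomography (QPT) obtains that description from experiments. It has two basic costs: the number of distinct configurations that must be set up, and the number of times the unknown process must be used.

Standard QPT [1] and ancilla-assisted QPT with separable measurements [2] reconstruct output states, and take $d^4$ configurations in dimension $d$. Mohseni and Lidar [3,4] reduced this to $d^2$ with DCQD. They entangle each qudit with its own ancilla, and read the process matrix from stabilizer and normalizer measurements on each pair. Their construction covers prime-power dimensions, treats other dimensions by embedding, and comes with no bound on the number of uses. Its resources and single-qubit probes were studied in Ref. [5], and it has been demonstrated with photons and ions [6].

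The number of uses has been settled by other methods. Projected least squares reaches diamond-norm error $\varepsilon$ with $\tilde O(d^6/\varepsilon^2)$ uses [7,8]. Bravo-Prieto, Gong and Mele [9] removed the logarithmic factor and proved a matching lower bound for all schemes without quantum memory. With quantum memory the rate is $d^4/\varepsilon^2$ [10]. The optimal scheme of Ref. [9] draws a new random input and a new random many-body measurement in every run. The rank-dependent schemes of Chen and Oufkir [11] also use Haar-random bases, and those authors ask whether finite designs can replace them. To our knowledge, no scheme has been shown to minimize both costs.

Here we give such a scheme. Our results are as follows.

1. For every $d\ge2$, a set of $d^2$ explicit probes and one pairwise Bell measurement determine the process in closed form (Theorem 1).
2. The resulting estimate has expected diamond-norm error at most $6d^3/\sqrt N$ (Theorem 2). Neither $d^2$ nor the order of this error can be improved (Theorem 3).
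3. Every nonadaptive scheme that factorizes over system–ancilla pairs, including that of Ref. [4], needs exponentially more uses (Theorem 4).
4. For Kraus rank $r$, a random choice of $O(r\log^2d)$ probes identifies the process among all processes, with the same Bell measurement (Theorem 5).

Several ideas come from earlier work. The population measurement and the fixed Bell analyzer are those of Refs. [3,4]. Superpositions of two basis vectors are a known tool for reading density-matrix elements [12], and selected process-matrix elements can also be estimated by the method of Ref. [13]. Theorem 4 adapts the argument of Acharya, Dharmavarapu, Liu and Yu for states [14]. Theorem 5 uses tools from compressed sensing, credited in Sec. VIII.

Sections II–IV fix notation and collect the basic lemmas. Section V derives the reconstruction formula, and Sec. VI proves its accuracy and optimality. Section VII treats pairwise schemes and Sec. VIII treats low Kraus rank. The algorithm, a summary and an outlook follow in Secs. IX–XI. Appendix A proves Theorem 5.

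## II. Preliminaries

### A. Quantum Dynamics

The system consists of $n$ qudits of arbitrary dimensions $q_1,\dots,q_n\ge2$. We write $d=q_1\cdots q_n$ and $D=d^2$. For $n$ equal qudits, $D=q^{2n}$ is the configuration count of Ref. [4].

The generalized Pauli operators $E_m$ are tensor products of operators $X^aZ^b$, up to phases. They are indexed by the group $\Gamma=(\mathbb Z_{q_1}\times\dots\times\mathbb Z_{q_n})^2$, of order $D$, and satisfy

$$\mathrm{Tr}\,E_m^\dagger E_l=d\,\delta_{ml},\qquad E_lE_k=\varphi(l,k)E_{l+k},\qquad|\varphi(l,k)|=1 .$$

We choose the phases so that

$$E_0=I,\qquad E_{-k}=E_k^\dagger. \tag{1}$$

If $k\ne-k$, this defines one of the two operators from the other. If $k=-k$, it amounts to rescaling $E_k$ so that $E_k^2=I$.

A completely positive map is written

$$\mathcal E(\rho)=\sum_{m,l}\chi_{ml}E_m\rho E_l^\dagger .$$

A *channel* is such a map that preserves the trace, and its Kraus rank is the rank of $\chi$. Theorems 1 and 2 also hold for trace-decreasing maps, if a lost run is counted as a run with no outcome.

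We use the Schatten norms $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|_\infty$ and the diamond norm $\|\Lambda\|_\diamond=\max_{\|X\|_1\le1}\|(\Lambda\otimes\mathrm{id})(X)\|_1$.

### B. Bell Measurements

Give each qudit an ancilla of the same dimension, and let $|\Phi\rangle=d^{-1/2}\sum_j|j\rangle|j\rangle$. The Bell states

$$|m\rangle=(E_m\otimes I)|\Phi\rangle$$

form an orthonormal basis. Each is a product over the $n$ pairs, so measuring in this basis takes one layer of two-qudit gates. In this basis $\chi$ is the matrix of the Choi state $(\mathcal E\otimes\mathrm{id})(|\Phi\rangle\langle\Phi|)$, and we identify the two. In particular, $\|\chi-\chi'\|_1\le\|\mathcal E-\mathcal E'\|_\diamond$.

A *configuration* is an input state together with a measurement with at most $D$ outcomes. This includes every projective measurement on the system and its ancillas. A *run* of a configuration uses $\mathcal E$ once.

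## III. Characterization of Quantum Dynamical Population

The diagonal of $\chi$ is measured as in Ref. [4]. Prepare $|\psi_0\rangle=|\Phi\rangle$, apply $\mathcal E$ to the system, and measure in the Bell basis. Outcome $m$ has probability

$$p_0(m)=\chi_{mm}. \tag{2}$$

## IV. Basic lemmas and definitions

The first two lemmas are standard; see Ref. [15] for the first.

**Lemma 1.** If $\Lambda(\rho)=\sum_mA_m\rho B_m^\dagger$, then

$$\|\Lambda\|_\diamond^2\le\Big\|\sum_mA_m^\dagger A_m\Big\|_\infty\Big\|\sum_mB_m^\dagger B_m\Big\|_\infty .$$

The same bound holds for the map $\Lambda^\sharp(\rho)=\Lambda(\rho^\dagger)^\dagger$.

**Proof:** Stack the $A_m$ into a block column $A$, and the $B_m$ into $B$. Then $\Lambda(\rho)$ is a partial trace of $A\rho B^\dagger$. Partial traces do not increase the trace norm, so Hölder's inequality gives $\|\Lambda\|_\diamond\le\|A\|_\infty\|B\|_\infty$. For $\Lambda^\sharp$, exchange $A$ and $B$. ∎

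**Lemma 2.** Run a configuration with outcome probabilities $p$ a total of $M$ times, and let $\hat p$ be the observed frequencies. Then $\xi=\hat p-p$ has mean zero and covariance matrix $C\preceq\mathrm{diag}(p)/M$.

**Proof:** The covariance matrix is $[\mathrm{diag}(p)-pp^T]/M$. ∎

**Definition 1.** Let $\zeta=e^{i\pi/4}$. For each $k\ne0$ in $\Gamma$, the $k$th probe is

$$|\psi_k\rangle=\frac{|0\rangle+\zeta|k\rangle}{\sqrt2}=\frac{(I+\zeta E_k)\otimes I}{\sqrt2}\,|\Phi\rangle. \tag{3}$$

Let $p_k(m)$ be the probability of Bell outcome $m$ after $\mathcal E$ acts on this probe, and set

$$R_k(m)=p_k(m)-\tfrac12\big[p_0(m)+p_0(m-k)\big].$$

For one qubit, these probes belong to the family of Ref. [3]. For several qubits, they are generally entangled across the pairs.

They are nevertheless easy to prepare. For qubits, $k$ is a string of $2n$ bits. A layer of Hadamard and CNOT gates maps this string to the Bell state $|k\rangle$, up to a power of $i$. It therefore suffices to superpose the strings $0$ and $k$ with the right phase before that layer. Choose a position where $k$ has a 1, and apply a Hadamard gate, a $T$ gate and a power of the phase gate. Then copy that bit to the other such positions with a CNOT tree. The whole circuit has one $T$ gate, at most $3n-1$ CNOT gates, and depth $O(\log 2n)$.

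## V. Characterization of Quantum Dynamical Coherence

**Theorem 1.** For every $d\ge2$, the $d^2$ probes $\psi_k$, $k\in\Gamma$, determine $\mathcal E$. The diagonal of $\chi$ is given by Eq. (2). For $m\ne l$ and $k=m-l$,

$$\chi_{ml}=\zeta\,\varphi(l,k)\,\big[R_k(m)-iR_{-k}(l)\big]. \tag{4}$$

Equivalently, with $S=\sum_{k\ne0}E_k$,

$$\mathcal E=\sum_{k,m\in\Gamma}p_k(m)\,\mathcal A_{k,m}, \tag{5}$$

where

$$\mathcal A_{0,m}(\rho)=E_m\Big(\rho-\frac{S\rho+\rho S}{\sqrt2}\Big)E_m^\dagger,\qquad \mathcal A_{k,m}(\rho)=E_m\big(\zeta\rho E_k+\bar\zeta E_k^\dagger\rho\big)E_m^\dagger\quad(k\ne0).$$

**Proof:** Put $\gamma_{ml}=\zeta\varphi(l,m-l)$. A Kraus operator $\sum_j\alpha_jE_j$ takes $\psi_k$ to a vector whose amplitude on $|m\rangle$ is $(\alpha_m+\gamma_{ml}\alpha_l)/\sqrt2$. Square the modulus and sum over the Kraus operators. This gives

$$p_k(m)=\tfrac12(\chi_{mm}+\chi_{ll})+\mathrm{Re}\,(\bar\gamma_{ml}\chi_{ml}). \tag{6}$$

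Thus $R_k(m)=\mathrm{Re}\,z$, where $z=\bar\gamma_{ml}\chi_{ml}$.

By Eq. (1), $E_l=E_lE_kE_{-k}=\varphi(l,k)\varphi(m,-k)E_l$. Hence

$$\gamma_{ml}\gamma_{lm}=\zeta^2=i .$$

Exchanging $m$ and $l$ in Eq. (6) now gives

$$R_{-k}(l)=\mathrm{Re}(\gamma_{lm}\chi_{ml})=\mathrm{Re}(iz)=-\mathrm{Im}\,z .$$

This proves Eq. (4), including when $k=-k$.

For the operator form, write Eq. (4) as $\chi_{ml}=\gamma_{ml}R_k(m)+\bar\gamma_{lm}R_{-k}(l)$. The second term is the Hermitian conjugate of the first, as a matrix in $(m,l)$. Since $\varphi(l,k)E_l^\dagger=E_kE_m^\dagger$, we obtain

$$\mathcal E(\rho)=\sum_mp_0(m)E_m\rho E_m^\dagger+\sum_{k\ne0}\sum_mR_k(m)\,\mathcal A_{k,m}(\rho).$$

It remains to collect the coefficient of $p_0(l)$ in the double sum. The operator $S$ is Hermitian by Eq. (1). The terms with $m=l$ contribute $-\frac12E_l(\zeta\rho S+\bar\zeta S\rho)E_l^\dagger$. In the terms with $m=l+k$ we have $E_m\propto E_lE_k$, so they contribute $-\frac12E_l(\zeta S\rho+\bar\zeta\rho S)E_l^\dagger$. Using $\zeta+\bar\zeta=\sqrt2$ gives Eq. (5). ∎

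The three configurations $0$, $k$ and $-k$ thus give all $D$ elements $\chi_{m,m-k}$ at once. Their precision does not depend on the dimension.

**Lemma 3.** Run each of the configurations $0,k,-k$ a total of $M$ times, and insert the frequencies in Eq. (2) or (4). The resulting estimate of $\chi_{ml}$, with $l=m-k$, is unbiased. Its mean squared error is at most $3(\chi_{mm}+\chi_{ll})/M$.

**Proof:** For $k=0$ this is Lemma 2. Otherwise let $s=\chi_{mm}+\chi_{ll}$ and $\xi_k=\hat p_k-p_k$. Up to a phase, the error is

$$\xi_k(m)-i\xi_{-k}(l)-\tfrac{1-i}2\big[\xi_0(m)+\xi_0(l)\big].$$

Positivity of $\chi$ and Eq. (6) give $p_k(m),p_{-k}(l)\le s$. The first two terms therefore have combined mean square at most $2s/M$. The last term is independent of them and has mean square at most $s/2M$. ∎

## VI. Accuracy and optimality of measurements

### A. Accuracy in diamond norm

**Theorem 2.** Let $d\ge2$ and $M\ge1$. Run each configuration $k\ne0$ a total of $M$ times and the population configuration $DM$ times, so that $N=(2D-1)M$. Let $\hat{\mathcal E}$ be the map obtained by inserting the frequencies in Eq. (5). Then $\hat{\mathcal E}$ is unbiased and

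$$\mathbb E\,\|\hat{\mathcal E}-\mathcal E\|_\diamond\le\frac{6d^3}{\sqrt N}. \tag{7}$$

Moreover, with probability at least $1-\eta$,

$$\|\hat{\mathcal E}-\mathcal E\|_\diamond\le\frac{6d^3+5d^2\sqrt{\ln(1/\eta)}}{\sqrt N}. \tag{8}$$

**Proof:** The vectors $\xi_k=\hat p_k-p_k$ are independent and have mean zero. By Eq. (5),

$$\hat{\mathcal E}-\mathcal E=\Lambda_0+\zeta\Lambda+\bar\zeta\Lambda^\sharp,$$

where

$$\Lambda_0=\sum_m\xi_0(m)\mathcal A_{0,m},\qquad\Lambda(\rho)=\sum_mE_m\rho F_mE_m^\dagger,\qquad F_m=\sum_{k\ne0}\xi_k(m)E_k .$$

*Population error.* We have $\|S\|_\infty\le\|S\|_2<d^{3/2}$. Hence

$$\|\mathcal A_{0,m}\|_\diamond\le1+\sqrt2\,d^{3/2}\le\tfrac54D .$$

Lemma 2 gives $\sum_m\mathbb E|\xi_0(m)|\le\sum_m\sqrt{p_0(m)/DM}\le M^{-1/2}$. Therefore

$$\mathbb E\|\Lambda_0\|_\diamond\le\frac{5D}{4\sqrt M}. \tag{9}$$

*Coherence error.* We weight each outcome by its total probability,

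$$w_m=\sum_{k\ne0}p_k(m),\qquad\sum_mw_m\le D .$$

Outcomes with $w_m=0$ have $F_m=0$ and are omitted. Apply Lemma 1 with $A_m=\sqrt{w_m}E_m$ and $B_m^\dagger=F_mE_m^\dagger/\sqrt{w_m}$. This gives

$$\|\Lambda\|_\diamond^2\le D\|W\|_\infty,\qquad W=\sum_m\frac{F_mF_m^\dagger}{w_m}. \tag{10}$$

Define the real numbers $G_{kk'}=\sum_m\xi_k(m)\xi_{k'}(m)/w_m$ for nonzero $k,k'$. Because each $E_k$ is unitary,

$$W=\Big(\sum_kG_{kk}\Big)I+W',\qquad W'=\sum_{\{k,k'\}}G_{kk'}\big(E_kE_{k'}^\dagger+E_{k'}E_k^\dagger\big).$$

The last sum runs over unordered pairs of distinct indices. By Lemma 2, the scalar part satisfies

$$\mathbb E\sum_kG_{kk}\le\sum_m\frac1{w_m}\sum_k\frac{p_k(m)}M\le\frac DM .$$

The coefficients in $W'$ are uncorrelated. Indeed, for two different unordered pairs, some index occurs exactly once, and the product of the coefficients is linear in the corresponding $\xi$. Also $\|E_kE_{k'}^\dagger+E_{k'}E_k^\dagger\|_2^2\le4d$. It follows that

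$$\mathbb E\|W'\|_2^2\le2d\sum_{k\ne k'}\mathbb E\,G_{kk'}^2 .$$

Let $C_k$ be the covariance matrix of $\xi_k$, and let $w=\mathrm{diag}(w_m)$. For $k\ne k'$, independence gives the equality below. The inequality follows from Lemma 2, since $\mathrm{Tr}(AB)$ is monotone in each positive argument:

$$\mathbb E\,G_{kk'}^2=\mathrm{Tr}\big(C_kw^{-1}C_{k'}w^{-1}\big)\le\frac1{M^2}\sum_m\frac{p_k(m)p_{k'}(m)}{w_m^2}.$$

The sum of the right side over $k$ and $k'$ is at most $D/M^2$. Thus $\mathbb E\|W'\|_\infty\le\sqrt{2dD}/M$, and

$$\mathbb E\|W\|_\infty\le\Big(1+\sqrt{2/d}\Big)\frac DM\le\frac{2D}M .$$

By Eq. (10) and Jensen's inequality, $\mathbb E\|\Lambda\|_\diamond\le\sqrt2D/\sqrt M$. The same holds for $\Lambda^\sharp$. Adding Eq. (9) and using $M\ge N/2D$ gives

$$\mathbb E\|\hat{\mathcal E}-\mathcal E\|_\diamond\le\Big(2\sqrt2+\frac54\Big)\frac{\sqrt2\,D^{3/2}}{\sqrt N}<\frac{6d^3}{\sqrt N}.$$

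*Concentration.* We use McDiarmid's inequality [16]. If changing the $j$th of several independent variables changes $f$ by at most $c_j$, then $\Pr(f\ge\mathbb Ef+t)\le\exp(-2t^2/\sum_jc_j^2)$.

For $k\ne0$ we have $\|\mathcal A_{k,m}\|_\diamond\le2$, so one coherence run changes the error by at most $4/M$. One population run changes it by at most $5/2M$. Hence $\sum_jc_j^2\le22.25D/M\le44.5D^2/N$, which gives Eq. (8). ∎

The map $\hat{\mathcal E}$ need not be completely positive. Replacing it by the nearest physical map in diamond norm is a semidefinite program, and at most doubles the error.

### B. Optimality

**Theorem 3.**

(a) Let $1\le r\le D$. Given fewer than $r$ configurations, almost every channel of Kraus rank $r$ has the same outcome probabilities as some other channel. In particular, characterizing all channels takes at least $d^2$ configurations.

(b) (Theorem 1 of Ref. [9].) There are constants $c,\varepsilon_0,d_0>0$ with the following property. Let $d\ge d_0$ and $\varepsilon\le\varepsilon_0$. Consider any scheme that keeps only classical information between runs, with arbitrary ancillas and adaptive choices. If it estimates every channel to diamond-norm error $\varepsilon$ with probability $2/3$, then $N\ge cd^6/\varepsilon^2$.

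**Proof of (a):** This is a parameter count. Trace-preserving lists of $r$ linearly independent Kraus operators form an open subset of a Stiefel manifold of real dimension $2rD-D$. The subset is nonempty, as Pauli channels show. Two lists give the same channel exactly when they are related by the free action of $U(r)$. Channels of Kraus rank $r$ therefore form a real-analytic manifold of dimension

$$2rD-D-r^2=r(D-1)+(r-1)(D-r)\ge r(D-1).$$

The probabilities of $L$ configurations define an analytic map from this manifold to $\mathbb R^{L(D-1)}$. Its derivative has locally constant rank outside a null set. If $L<r$, the constant-rank theorem gives fibers of positive dimension at all such points. ∎

Theorem 2 meets the first bound exactly and the second up to a constant.

## VII. General constraints on the probe states

The probes (3) entangle different pairs, which those of Ref. [4] do not. We now show that some operation across pairs is necessary for the optimal rate.

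**Definition 2.** A scheme is *pairwise* if, in every run, both the probe and the measurement are tensor products over the $n$ system–ancilla pairs. The ancillas may have any finite dimension, and the measurements any finite number of outcomes. The settings may be random, but are chosen in advance.

The multi-qudit scheme of Ref. [4] is pairwise for every choice of its parameters.

**Theorem 4.** Let all $n$ qudits have dimension $q$, and put $Q=q^2$. Suppose a pairwise scheme achieves $\|\hat\chi-\chi\|_1\le\varepsilon$ with probability $2/3$ for every channel, where $\varepsilon\le1/(20\ln4D)$. Then

$$N\ge\frac{(Q^3+Q^2-Q)^n}{5600\,n\,\varepsilon^2\ln4D}. \tag{11}$$

The same bound applies to diamond-norm error. For qubits the numerator is $76^n$, whereas $d^6=64^n$.

**Proof:** *A family of channels.* Take Hermitian $q\times q$ matrices $\sigma_0=I,\sigma_1,\dots,\sigma_{Q-1}$ with $\mathrm{Tr}\,\sigma_a\sigma_b=q\delta_{ab}$. Completeness gives $\sum_a\sigma_a^2=QI$. On each pair use the basis $\sigma_a\otimes\sigma_b$, whose first factor acts on the system.

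Fix $v\in\{0,\dots,n-1\}$. Let $\mathcal P$ be the set of tensor products of basis elements that have $a\ne0$ on the first pair, and differ from the identity on exactly $v$ other pairs. Its size is

$$J=Q(Q-1)\binom{n-1}v(Q^2-1)^v\ge12,$$

and $\sum_{P\in\mathcal P}P^2=JI$.

For signs $z\in\{\pm1\}^{\mathcal P}$, let $H_z=\sum_Pz_PP$. The matrix Rademacher bound [17] states that $\Pr(\|H_z\|_\infty\ge h)\le2De^{-h^2/2J}$ for uniform signs. With $h=\sqrt{2J\ln4D}$, the set $\mathcal Z=\{z:\|H_z\|_\infty\le h\}$ therefore contains at least half of all sign vectors.

Draw $z$ uniformly from $\mathcal Z$, and set

$$\chi_z=\frac{I+\theta H_z}D,\qquad\theta=\frac{10\varepsilon h}J .$$

The condition on $\varepsilon$ gives $\theta h\le1$, so $\chi_z\succeq0$. Every $P\in\mathcal P$ has zero partial trace over the system. Thus $\chi_z$ is the Choi state of a channel.

*Information required.* If $z,z'\in\mathcal Z$ differ in $u>0$ places, then

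$$\|\chi_z-\chi_{z'}\|_1\ge\frac{\|\chi_z-\chi_{z'}\|_2^2}{\|\chi_z-\chi_{z'}\|_\infty}\ge\frac{2\theta u}h=\frac{20\varepsilon u}J .$$

A successful estimate therefore locates $z$ within Hamming distance $J/10$. A ball of that radius has at most $e^{0.326J}$ points. Fano's inequality for approximate recovery [18] bounds the mutual information $\mathcal I$ between $z$ and the data:

$$\mathcal I\ge\tfrac23\big[(J-1)\ln2-0.326J\big]-\ln2\ge J/7 .$$

*Information available.* Condition on the choice of settings. An experiment on one pair is described by operators $\Theta_o\succeq0$, one for each outcome, with $\sum_o\mathrm{Tr}\,\Theta_o=Q$. The outcome probabilities are their traces against the Choi state (Lemma 1 of Ref. [9]). For a pairwise run, the operators are tensor products of these.

For a basis element $\sigma$ on one pair, define

$$f(\sigma)=\sum_o\frac{(\mathrm{Tr}\,\Theta_o\sigma)^2}{Q\,\mathrm{Tr}\,\Theta_o},$$

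omitting zero operators. Then $f(I)=1$. Parseval's identity gives $\sum_\sigma f(\sigma)=\sum_o\mathrm{Tr}\,\Theta_o^2/\mathrm{Tr}\,\Theta_o\le Q$, so $\sum_{\sigma\ne I}f(\sigma)\le Q-1$.

Compare the outcome distributions of one run for $\chi_z$ and for $I/D$. Averaged over uniform signs, their chi-squared divergence is

$$\theta^2\sum_{P\in\mathcal P}\prod_{j=1}^nf_j(P_j)\le\theta^2F,\qquad F=\binom{n-1}v(Q-1)^{v+1}.$$

Restricting to $\mathcal Z$ at most doubles this average. The chi-squared divergence bounds the relative entropy, and the runs are independent given $z$. Hence $\mathcal I\le2N\theta^2F$.

Combining the two bounds on $\mathcal I$ gives $N\ge J^2/(2800\,F\varepsilon^2\ln4D)$, where

$$\frac{J^2}F=Q^2(Q-1)\binom{n-1}v\big[(Q^2-1)(Q+1)\big]^v .$$

Let $B=1+(Q^2-1)(Q+1)=Q^3+Q^2-Q$. By the binomial theorem, some $v$ gives $J^2/F\ge Q^2(Q-1)B^{n-1}/n\ge B^n/2n$. ∎

## VIII. Repeating the algorithm for rotated probes

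Theorem 3(a) leaves room for far fewer configurations when the Kraus rank is small. We use that room by rotating the probes, and keep the same Bell measurement.

**Definition 3.** A *draw* is a pair $(U,k)$. Here $U$ is sampled from a unitary 2-design, such as the Clifford group for qubits [19], and $k$ is independent and uniform in $\Gamma$. A draw specifies at most three configurations, with probes $(U\otimes I)|\psi_j\rangle$ for $j=0,k,-k$.

**Theorem 5.** Fix a channel of Kraus rank at most $r$, and let $0<\eta,\varepsilon<1$.

(a) Independent draws comprising $O(r\log d\,\log(d/\eta))$ configurations suffice for identification. With probability at least $1-\eta$, no other channel of any rank has the same outcome probabilities.

(b) Let $T=\lceil\log_2(\sqrt{2r}/\varepsilon)\rceil$. A nonadaptive scheme with

$$O\big(rT\log(dT/\eta)\big)\ \text{configurations and}\ N=O\big(r^2d^2\varepsilon^{-2}\log(dT/\eta)\big)\ \text{runs}$$

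returns $\hat\chi$ with $\|\hat\chi-\chi\|_1\le\varepsilon$, with probability at least $1-\eta$.

An unknown $n$-qubit unitary is thus identified by $O(n^2)$ configurations instead of $4^n$.

The proof is in Appendix A. Sampling groups of matrix elements after a random rotation goes back to the hybrid method of Gross et al. [20]. We also use the golfing scheme [21], truncation [22] and iterated rank projection [23]. Low-rank processes have been recovered from $\tilde O(rd^2)$ expectation values [24], and low-rank states from few random global bases [25]. What is new here is that the measurement remains the fixed pairwise Bell measurement.

## IX. Algorithm: Direct characterization of quantum dynamics

***Inputs:*** An unknown map $\mathcal E$ on a $d$-dimensional system, a $d$-dimensional ancilla, and an integer $M$.

***Output:*** An estimate of $\chi$ obeying Theorem 2.

***Procedure (a):*** Population.

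1. Prepare $|\Phi\rangle$, apply $\mathcal E$ to the system, and measure in the Bell basis.
2. Repeat $d^2M$ times and set $\hat\chi_{mm}=\hat p_0(m)$.

*Number of configurations:* $1$.

***Procedure (b):*** Coherence.

1. For each $k\ne0$, prepare $|\psi_k\rangle$, apply $\mathcal E$ to the system, and measure in the Bell basis.
2. Repeat $M$ times for each $k$ and record the frequencies $\hat p_k(m)$.
3. Evaluate Eq. (4) with these frequencies for every $m\ne l$.

*Number of configurations:* $d^2-1$.

Given the phases $\varphi$, the classical processing takes $O(N+d^4)$ arithmetic operations.

## X. Summary

Superpositions of two Bell states let DCQD characterize an arbitrary process, in any dimension, with the fewest configurations and the optimal order of runs. Table I compares the schemes for $n$ qubits.

**Table I.** Resources for diamond-norm error $\varepsilon$ on a general channel, with $d=2^n$. The lower bounds are from Theorem 4, in its range of $\varepsilon$.

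| Scheme | Configurations | Measurement | Runs |
|---|---|---|---|
| Separable QPT [1,2] | $16^n$ | one-body | $\Omega(76^n/n^2\varepsilon^2)$ |
| Pairwise DCQD [4] | $4^n$ | two-body | $\Omega(76^n/n^2\varepsilon^2)$ |
| Mutually unbiased bases [5,7] | $4^n+1$ | many-body | $\tilde O(64^n/\varepsilon^2)$ |
| Randomized QPT [9] | new in every run | many-body | $O(64^n/\varepsilon^2)$ |
| This work | $4^n$ | fixed, two-body | $O(64^n/\varepsilon^2)$ |

## XI. Outlook

We have assumed ideal preparation and measurement, and equal input and output dimensions. The constant in Eq. (7) is not claimed to be sharp.

Theorem 2 removes the need for Haar randomness at full rank. At low rank our answer is partial. Theorem 5 holds for each fixed channel with high probability, rather than for all channels at once. It contains logarithmic factors, and it controls the trace norm of $\chi$, whereas Ref. [11] controls the diamond norm. It remains open whether $O(r)$ Bell-measurement configurations can attain the diamond-norm rates of Ref. [11].

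## Appendix A: Generalization to dynamics of low Kraus rank

Applying $U$ before $\mathcal E$ replaces $\chi_{ml}$ by $\langle a_m|\chi|a_l\rangle$, where

$$|a_m\rangle=(E_mU^\dagger\otimes I)|\Phi\rangle$$

is again an orthonormal basis. By Theorem 1, a draw $(U,k)$ determines $\langle a_m|\chi|a_{m-k}\rangle$ for all $m$.

**Lemma 4.** For every $Z\succeq0$ and every $m$,

$$\mathbb E_U\big[\langle a_m|Z|a_m\rangle\,|a_m\rangle\langle a_m|\big]\preceq\frac{3\,\mathrm{Tr}Z}{D^2}\,I .$$

**Proof:** For a unit vector $y$ we have $|\langle y|a_m\rangle|=|\mathrm{Tr}AU|/\sqrt d$ for some $A$ with $\|A\|_2=1$. The standard moment formula for a 2-design gives

$$\mathbb E|\mathrm{Tr}AU|^4=\frac{2\big(1-\mathrm{Tr}[(AA^\dagger)^2]/d\big)}{D-1}.$$

Hence $\mathbb E|\langle y|a_m\rangle|^4\le3/D^2$. Expand $Z$ in eigenvectors and apply the Cauchy–Schwarz inequality to each term. ∎

**Lemma 5.** Fix a $D\times D$ matrix $X$ and $b>0$ with $\|X\|_2\le b$. For a draw $(U,k)$, let

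$$x_m=\langle a_m|X|a_{m-k}\rangle+\nu_m .$$

Here either $\nu=0$, or $\nu_m$ is the error in the estimate of $\langle a_m|\chi|a_{m-k}\rangle$ from $M\ge D/b^2$ runs per configuration. Put $\tau=252\sqrt r\,b/D$ and

$$Y=D\sum_{m:\,|x_m|\le\tau}x_m\,|a_m\rangle\langle a_{m-k}| .$$

Let $\bar Y$ be the mean of $Y$ over $L\ge10080\,r\ln(2D/\eta')$ independent draws. Then, with probability at least $1-\eta'$,

$$\|\bar Y-X\|_\infty\le\frac b{6\sqrt r}.$$

**Proof:** Let $Y^0$ be the same sum without the restriction on $|x_m|$. Averaging over $\nu$ and $k$ gives $\mathbb EY^0=X$. Define

$$\Sigma_1=D^2\,\mathbb E\sum_m|x_m|^2|a_m\rangle\langle a_m|,\qquad\Sigma_2=D^2\,\mathbb E\sum_m|x_m|^2|a_{m-k}\rangle\langle a_{m-k}| .$$

For fixed $U$, Lemma 3 gives $D^2\,\mathbb E_{k,\nu}|x_m|^2\le D\langle a_m|Z|a_m\rangle$, where

$$Z=XX^\dagger+3b^2(\chi+I/D),\qquad\mathrm{Tr}Z\le7b^2 .$$

Lemma 4 then gives $\Sigma_1\preceq21b^2I$. Reindexing by $m-k$ and using $X^\dagger X$ gives the same bound for $\Sigma_2$.

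Each discarded term has $|x_m|\le|x_m|^2/\tau$. For unit vectors $y,y'$, the arithmetic–geometric mean inequality therefore gives

$$|\langle y|\mathbb E(Y^0-Y)|y'\rangle|\le\frac{\langle y|\Sigma_1|y\rangle+\langle y'|\Sigma_2|y'\rangle}{2D\tau}\le\frac b{12\sqrt r}.$$

In the basis $\{a_m\}$, the matrix $Y$ has at most one nonzero entry in each row and column. Thus $\|Y\|_\infty\le D\tau$, $\mathbb EYY^\dagger\preceq\Sigma_1$ and $\mathbb EY^\dagger Y\preceq\Sigma_2$.

We now use the matrix Bernstein inequality [17]. Consider a sum of independent centered $D\times D$ matrices, each of norm at most $R$, whose row and column variances are at most $\sigma^2$. Its norm exceeds $t$ with probability at most

$$2D\exp\Big(-\frac{t^2/2}{\sigma^2+Rt/3}\Big).$$

Take $R=504\sqrt r\,b$, $\sigma^2=21Lb^2$ and $t=Lb/(12\sqrt r)$. The probability bound becomes $2De^{-L/(10080r)}\le\eta'$. Adding the bias to the deviation proves the lemma. ∎

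**Proof of Theorem 5(b):** Use $T$ independent batches of $L$ draws, with $\eta'=\eta/T$. In batch $t=0,\dots,T-1$, run each configuration $M_t=4^tD$ times. All these choices are made in advance.

Start from $\chi_0=0$, and suppose inductively that $\|\chi-\chi_t\|_2\le2^{-t}$. Apply Lemma 5 to batch $t$ with $X=\chi-\chi_t$ and $b=2^{-t}$. The numbers $x_m$ are computable: they are the estimates of $\langle a_m|\chi|a_{m-k}\rangle$ minus the known elements of $\chi_t$.

Let $\chi_{t+1}$ be the truncation of $\chi_t+\bar Y$ to its $r$ largest singular values. This is a best rank-$r$ approximation in operator norm, so $\|\chi_{t+1}-\chi\|_\infty\le2\|\bar Y-X\|_\infty$. The difference has rank at most $2r$, and hence

$$\|\chi_{t+1}-\chi\|_2\le\frac{2\sqrt{2r}\;2^{-t}}{6\sqrt r}\le2^{-t-1}.$$

With probability at least $1-\eta$ every batch succeeds. Then $\|\chi_T-\chi\|_1\le\sqrt{2r}\,2^{-T}\le\varepsilon$. The scheme has at most $3LT$ configurations and at most $3LD\sum_t4^t\le8LDr/\varepsilon^2$ runs. ∎

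**Proof of Theorem 5(a):** Let $\Pi$ project onto the support of $\chi$. For any matrix $Z$, write

$$Z_\perp=(I-\Pi)Z(I-\Pi),\qquad Z_\parallel=Z-Z_\perp .$$

This decomposition is orthogonal, and $\|Z_\parallel\|_2\le\sqrt{2r}\|Z\|_\infty$. Use $T'=\lceil\log_2D\rceil+2$ batches of $L$ draws, with $\eta'=\eta/[T'(D^2+1)]$.

Fix $Z=Z_\parallel$ with $\|Z\|_2\le1$, and set $Z_0=Z$. Apply Lemma 5 to batch $t$ with $\nu=0$, $X=Z_t$ and $b=2^{-t}$, obtaining $\bar Y_t$. Define $Z_{t+1}=(Z_t-\bar Y_t)_\parallel$. When the lemma succeeds, $\|Z_{t+1}\|_2\le2^{-t-1}$. The sum $Y_*=\sum_t\bar Y_t$ then satisfies

$$\|Z-(Y_*)_\parallel\|_2\le2^{-T'},\qquad\|(Y_*)_\perp\|_\infty\le\sum_t\|\bar Y_t-Z_t\|_\infty\le\frac1{3\sqrt r}.$$

By a union bound, with probability at least $1-\eta$ such a $Y_*$ exists for $Z=\Pi/\sqrt r$ and for every member of a fixed orthonormal basis of $\{Z:Z_\perp=0\}$.

Suppose a channel $\chi'$ has the same outcome probabilities, and let $\Delta=\chi'-\chi$. By Theorem 1, $\langle a_m|\Delta|a_{m-k}\rangle=0$ for every draw and every $m$. Hence $\mathrm{Tr}\,Y_*^\dagger\Delta=0$. Also $\Delta_\perp=\chi'_\perp\succeq0$. Writing $s=\mathrm{Tr}\,\Delta_\perp$ and $u=\|\Delta_\parallel\|_2$, we get

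$$|\mathrm{Tr}\,Z^\dagger\Delta|\le2^{-T'}u+\frac s{3\sqrt r} \tag{A1}$$

for each of these matrices $Z$.

Since $\mathrm{Tr}\,\Delta=0$, the choice $Z=\Pi/\sqrt r$ makes the left side equal to $s/\sqrt r$. Therefore $s/(3\sqrt r)\le2^{-T'}u/2$. Equation (A1) now bounds each of the at most $D^2$ basis coefficients of $\Delta_\parallel$ by $\frac32\,2^{-T'}u$. Thus

$$u\le\tfrac32D\,2^{-T'}u\le\tfrac38u .$$

It follows that $u=0$ and $s=0$, so $\chi'=\chi$. The number of configurations is at most $3LT'=O(r\log d\,\log(d/\eta))$. ∎
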